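\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\emt}{\mathrm{emt}}
\newcommand{\flr}{\mathrm{flr}}
\DeclareMathOperator{\sgn}{sgn}

\title{An elementary derivation of the minimal resolving radius
in fluorescence imaging of a cell membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of the formula of Ammari, Garnier and
Giovangigli for the smallest cell on which a given mode of a membrane
deformation can be resolved from noisy fluorescence data. The proof
starts from the governing equations and uses Green's formula, one energy
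estimate and Vandermonde's identity. It also supplies an error bound for
the formula and corrects the two coefficients that enter it.
\end{abstract}

\bigskip

\noindent {\footnotesize Mathematics Subject Classification
(MSC2000): 35R30, 35B30.}

\tableofcontents

\section{Introduction}

A cell placed in an electric field develops a potential jump across its
membrane. Voltage-sensitive dyes turn this jump into a fluorescence
signal \cite{GLW}. If the cell lies in a strongly scattering tissue, the
exciting light and the emitted light both obey diffusion equations
\cite{Arridge}, and the signal can be observed only at the surface of the
tissue.

Ammari, Garnier and Giovangigli \cite{AGG} coupled these electrical and
optical models. For a nearly circular cell they estimated the Fourier
modes of the membrane deformation by least squares, in the spirit of the
resolution analysis of \cite{AGS}. Their main result
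\cite[Theorem 4.14]{AGG} concerns cells that are small compared with the
diffusion length $1/|k|$. It expresses the smallest radius at which the
$p$th mode can be resolved as $\mathcal F_p^{-1}(\SNR^{-1})$, with an
explicit function $\mathcal F_p$. Their proof expands a hypersingular
integral operator in H\"older spaces, inverts the expansion, and
identifies the first-order term through an auxiliary transmission
problem. It then applies Graf's addition formula, Parseval's identity and
the asymptotics of an integral of Bessel functions. We know of no other
proof.

The purpose of this paper is to replace that chain of arguments by two
observations. First, the potential for a circular cell is explicit on
each side of the membrane, and both expressions extend across it. They
therefore solve the problem for the deformed cell up to a small residual.
One application of Green's formula bounds the error, and a second one
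gives the Fourier coefficient that the data depend on. No layer potential
is needed, and we never differentiate the solution with respect to the
shape. Second, each term in the power series of the linearized data is a
multiple of a row of Pascal's triangle, whose Euclidean norm is known.

The tools are classical. Expanding the transmission conditions about the
unperturbed interface is the field expansion method; see \cite{AKLZ},
where it is justified by layer potentials for a perfect interface.
Combining an energy estimate with a test against a known solution is a
standard duality argument, used for small inclusions in \cite{CV}. Shape
derivatives for interfaces of the present type are computed by the adjoint
method in \cite{ABG}, and our test function plays the part of an adjoint
state. The model, the sources, the data, the estimator and the resolution
criterion are those of \cite{AGG}. We prove every fact that we need about
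them.

The results are arranged as follows. Proposition \ref{prop:jump} gives the
first-order change of the potential jump, and Theorem \ref{thm:lin}
linearizes the data. Proposition \ref{prop:ls} gives the variance of the
least squares estimate. Theorem \ref{thm:main} is the formula for the
minimal resolving radius. Its statement differs from that of \cite{AGG} in
three respects.
\begin{itemize}
\item The formula is asymptotic. We show that $\mathcal F_p$ is invertible
and that the relative error is $O(|kR|^2)$.
\item The function $\mathcal F_p$ has the same expression in terms of two
coefficients $a$ and $b$, but the values of $a$ and $b$ printed in
\cite{AGG} are not those of the model. We derive the correct ones.
\item With the correct values, that expression vanishes identically for
two families of modes. We give the function that replaces it for them.
\end{itemize}
Appendix \ref{app} shows on an exactly solvable case that the correction
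is necessary. It also shows that our argument returns the printed formula
if the printed coefficients are postulated. Statement numbers and formulas
quoted from \cite{AGG} refer to the arXiv version.

\section{Governing model}

The background domain $\Omega$ is the unit disk, with polar coordinates
$(r,\theta)$. The cell is
\[
C_\epsilon=\{r<\rho(\theta)\},\qquad \rho=R+\epsilon h,\qquad 0<R<1,
\]
where $h$ is a real $2\pi$-periodic function of class $\mathcal C^1$ and
$\epsilon\ge0$ is small. We write $\nu$ for the outward normal,
$f^+$ and $f^-$ for the exterior and interior values of $f$, and
$[f]=f^+-f^-$ for its jump across $\partial C_\epsilon$. Fourier
coefficients are
$\hat f(n)=\frac1{2\pi}\int_0^{2\pi}f(\theta)e^{-in\theta}\,d\theta$.

\subsection{Coupled diffusion equations}

Let $D,\mu>0$ be the diffusion and absorption coefficients, $\omega$ the
modulation frequency and $c$ the speed of light, and set
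$k^2=(\mu+i\omega/c)/D$. A smooth source $g$ produces excitation and
emission fluences satisfying
\begin{equation}\label{eq:light}
\left\{
\begin{array}{ll}
(-\Delta+k^2)\Phi_\exc=0 & \text{in }\Omega,\\[1mm]
(-\Delta+k^2)\Phi_\emt=\dfrac{\tilde\gamma}{D}\,c_\flr\,\Phi_\exc\,
ds|_{\partial C_\epsilon} & \text{in }\Omega,\\[3mm]
\ell\,\partial_\nu\Phi_\exc+\Phi_\exc=g,\qquad
\ell\,\partial_\nu\Phi_\emt+\Phi_\emt=0\quad & \text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here $\ell\ge0$ is the extrapolation length, $\tilde\gamma\ne0$ is a
complex constant of the dye, and $c_\flr$ is the concentration of the dye
on the membrane. Since $\operatorname{Re}k^2>0$, both problems are
uniquely solvable in $H^1(\Omega)$ by the Lax--Milgram lemma. One measures
$I_\emt=-D\,\partial_\nu\Phi_\emt$ on $\partial\Omega$.

\subsection{Electrical model of a cell}

Fix an integer $z\neq0$ and a membrane resistance $\beta>0$. The potential
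created by the current $e^{iz\theta}$ solves
\begin{equation}\label{eq:ele}
\left\{
\begin{array}{ll}
\Delta u_\epsilon=0 & \text{in }\Omega\setminus\partial C_\epsilon,\\[1mm]
\partial_\nu u_\epsilon^+=\partial_\nu u_\epsilon^-
=\beta^{-1}[u_\epsilon]\quad & \text{on }\partial C_\epsilon,\\[1mm]
\partial_\nu u_\epsilon=e^{iz\theta} & \text{on }\partial\Omega,
\qquad \int_{\partial\Omega}u_\epsilon=0.
\end{array}\right.
\end{equation}
The associated energy
\begin{equation}\label{eq:energy}
\mathcal N(f)^2=\int_{\Omega\setminus\partial C_\epsilon}|\nabla f|^2
+\frac1\beta\int_{\partial C_\epsilon}|[f]|^2\,ds
\end{equation}
is coercive on $H^1(\Omega\setminus\partial C_\epsilon)$ modulo constants.
Hence \eqref{eq:ele} has a unique weak solution, and its normal
derivatives on $\partial C_\epsilon$ are in $L^2$ by the second line. The
dye responds linearly to the jump:
\begin{equation}\label{eq:dye}
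c_\flr=\delta\,[u_\epsilon],\qquad \delta\neq0 .
\end{equation}

\section{Forward problem}

We need only two explicit solutions, one optical and one electrical.

\subsection{Expression of $\Phi_\exc$}

For $n\in\mathbb Z$, let $J_n$ be the Bessel function of order $n$ and let
$E_n=ik\ell J_n'(ik)+J_n(ik)$. The source $f_n=E_ne^{-in\theta}$ produces
\[
\Phi_\exc^n=J_n(ikr)\,e^{-in\theta}.
\]
The data will involve the products $P_{m,n}(r)=J_m(ikr)J_n(ikr)$. Their
power series is classical \cite[\S5.4]{Watson}. Binomial coefficients are
zero outside their usual range, and $1/N!=0$ for $N<0$.

\begin{lem}\label{lem:product}
If $q=m+n\ge0$, then
\begin{equation}\label{eq:product}
P_{m,n}(r)=\sum_{s\ge0}\frac{(-1)^s\,(ikr/2)^{q+2s}}{s!\,(q+s)!}
\binom{q+2s}{m+s}.
\end{equation}
\end{lem}

\begin{proof}
Multiply the series
$J_m(x)=\sum_{j\ge0}\frac{(-1)^j(x/2)^{m+2j}}{j!\,(m+j)!}$ by the series
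for $J_n(x)$. The coefficient of $(-1)^s(x/2)^{q+2s}$ is
\[
\frac1{s!\,(q+s)!}\sum_{j}\binom{s}{s-j}\binom{q+s}{m+j},
\]
and the sum equals $\binom{q+2s}{m+s}$ by Vandermonde's identity.
\end{proof}

\subsection{Expression of $c_\flr$ for a circular cell}

Set
\begin{equation}\label{eq:psi}
\psi=\frac{2\beta R^{|z|}}{2R+\beta|z|\,(1-R^{2|z|})},\qquad
U^-=\frac{R\psi}{\beta|z|},\qquad U^+=U^-+\psi,
\end{equation}
and
\begin{equation}\label{eq:u}
u^-=U^-\Big(\frac rR\Big)^{|z|}e^{iz\theta},\qquad
u^+=u^-+\frac\psi2\bigg(\Big(\frac rR\Big)^{|z|}
+\Big(\frac Rr\Big)^{|z|}\bigg)e^{iz\theta}.
\end{equation}
The function $u^-$ is harmonic in the plane, and $u^+$ is harmonic away
from the origin. At $r=R$ we have $u^\pm=U^\pm e^{iz\theta}$ and
$\partial_ru^\pm=\beta^{-1}\psi e^{iz\theta}$. The value of $\psi$ is the
one that makes $\partial_ru^+=e^{iz\theta}$ at $r=1$. Thus \eqref{eq:u}
solves \eqref{eq:ele} for $\epsilon=0$, and in that case
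$c_\flr=\delta\psi e^{iz\theta}$.

\section{Inverse problem}

We now wish to recover $\hat h(p)$ for a given $p\in\mathbb Z$. Throughout
this section
\[
q=p+z .
\]
The reflection $\theta\mapsto-\theta$ changes the signs of $p$ and $z$, so
we may and do assume that $q\ge0$.

\subsection{Problem formulation}

Let $I^n_\emt$ be the intensity measured when the source is $f_n$, and let
\[
\mathcal I_\epsilon^{m,n}=\int_{\partial\Omega}f_m\,I_\emt^n\,ds .
\]
We multiply the second equation of \eqref{eq:light} by $D\Phi_\exc^m$ and
apply Green's formula. Since $\Phi_\emt^n=-\ell\,\partial_\nu\Phi_\emt^n$
on $\partial\Omega$, the boundary term is
\[
D\int_{\partial\Omega}\big(\Phi_\emt^n\,\partial_\nu\Phi_\exc^m
-\Phi_\exc^m\,\partial_\nu\Phi_\emt^n\big)\,ds
=\int_{\partial\Omega}\big(\ell\,\partial_\nu\Phi_\exc^m+\Phi_\exc^m\big)
I_\emt^n\,ds .
\]
With \eqref{eq:dye}, this proves the following identity.

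\begin{prop}\label{prop:recip}
If $m+n=q$, then
\begin{equation}\label{eq:recip}
\mathcal I_\epsilon^{m,n}=\tilde\gamma\delta\int_{\partial C_\epsilon}
P_{m,n}(r)\,e^{-iq\theta}\,[u_\epsilon]\,ds .
\end{equation}
\end{prop}

\subsection{First-order term in the expansion of $c_\flr$}

In this subsection, the constants in $O(\cdot)$ and the constant $K$
depend only on $R$, $\beta$, $z$, $q$ and $\|h\|_{\mathcal C^1}$.

We compare $u_\epsilon$ with \eqref{eq:u} directly on the deformed
geometry, by setting
\[
v=u_\epsilon-u^-\ \text{ in }C_\epsilon,\qquad
v=u_\epsilon-u^+\ \text{ in }\Omega\setminus\overline{C_\epsilon}.
\]
Then $v$ is harmonic off $\partial C_\epsilon$, and $\partial_\nu v=0$ on
$\partial\Omega$. Its trace on $\partial\Omega$ is the measured change in
voltage, whose Fourier coefficients we denote by $\hat v(q)$. In view of
\eqref{eq:recip}, the quantity to be computed is the function $\chi$
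defined by
\begin{equation}\label{eq:chi}
[u_\epsilon]\,ds=\big(R\psi e^{iz\theta}+\chi(\theta)\big)\,d\theta
\qquad\text{on }\partial C_\epsilon .
\end{equation}

On $\partial C_\epsilon$ we have
\[
ds=\big(R+\epsilon h+O(\epsilon^2)\big)\,d\theta,\qquad
\partial_\nu u^\pm\,ds=\Big(\rho\,\partial_ru^\pm
-\frac{\rho'}{\rho}\,\partial_\theta u^\pm\Big)\,d\theta .
\]
We apply Taylor's formula at $r=R$ to the explicit functions $u^\pm$.
Since $\partial_ru^+=\partial_ru^-$ there, and
$\partial_r(r\partial_ru^\pm)=z^2u^\pm/r$, we find
\begin{align*}
u^+-u^-&=\psi e^{iz\theta}+O(\epsilon^2),\\
\partial_\nu u^\pm\,ds&=\Big(\frac{R\psi}{\beta}e^{iz\theta}
+\frac{\epsilon U^\pm}{R}\,(z^2h-izh')\,e^{iz\theta}
+O(\epsilon^2)\Big)\,d\theta .
\end{align*}
Subtracting these from \eqref{eq:chi} and from
$\partial_\nu u_\epsilon^\pm=\beta^{-1}[u_\epsilon]$ gives, uniformly in
$\theta$,
\begin{align}
[v]\,ds&=\big(\chi-\epsilon\psi\,he^{iz\theta}+O(\epsilon^2)\big)\,d\theta,
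\label{eq:vjump}\\
\partial_\nu v^\pm\,ds&=\Big(\frac\chi\beta
+\frac{i\epsilon zU^\pm}{R}\,(he^{iz\theta})'+O(\epsilon^2)\Big)\,d\theta .
\label{eq:vflux}
\end{align}

\begin{lem}\label{lem:energy}
There is a constant $v_0\in\mathbb C$, depending on $\epsilon$, such that
$v^\pm-v_0$, $\partial_\nu v^\pm$ and $\chi$ are all $O(\epsilon)$ in
$L^2(\partial C_\epsilon)$.
\end{lem}

\begin{proof}
The map $x\mapsto(1+\epsilon h(\theta)/R)\,x$ sends $C_0$ onto
$C_\epsilon$, and its differential is $I+O(\epsilon)$. The trace and
Poincar\'e inequalities on the disk $C_0$ therefore give a constant $v_0$
with
$\|v^--v_0\|_{L^2(\partial C_\epsilon)}\le K\|\nabla v\|_{L^2(C_\epsilon)}$.
As $v^+=v^-+[v]$, it follows from \eqref{eq:energy} that
\[
\|v^\pm-v_0\|_{L^2(\partial C_\epsilon)}\le K\,\mathcal N(v).
\]
By \eqref{eq:vjump} and \eqref{eq:vflux},
$\partial_\nu v^\pm=\beta^{-1}[v]+O(\epsilon)$ uniformly. Inserting this in
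Green's formula
\[
\int_{\Omega\setminus\partial C_\epsilon}|\nabla v|^2
=-\int_{\partial C_\epsilon}\big[\,\overline{(v-v_0)}\,\partial_\nu v\,\big]\,ds
\]
yields $\mathcal N(v)^2\le K\epsilon\,\mathcal N(v)$. So
$\mathcal N(v)=O(\epsilon)$, which bounds $v^\pm-v_0$ and $[v]$. The bounds
on $\chi$ and $\partial_\nu v^\pm$ then follow from \eqref{eq:vjump} and
\eqref{eq:vflux}.
\end{proof}

\begin{prop}\label{prop:jump}
We have
\begin{equation}\label{eq:chihat}
\hat\chi(q)=\frac{q}{2R+\beta q}
\Big(\epsilon\psi\big(\beta(z+1)+2R\sgn z\big)\,\hat h(p)
+\beta R^{q+1}\,\hat v(q)\Big)+O(\epsilon^2).
\end{equation}
\end{prop}

\begin{proof}
Consider the harmonic functions
\[
\varphi^-=-(r/R)^qe^{-iq\theta}\ \text{ in }C_\epsilon,\qquad
\varphi^+=(R/r)^qe^{-iq\theta}\ \text{ in }
\Omega\setminus\overline{C_\epsilon}.
\]
Green's formula on the two sides of the membrane gives
\[
\int_{\partial C_\epsilon}
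\big[(v-v_0)\,\partial_\nu\varphi-\varphi\,\partial_\nu v\big]\,ds
=\int_{\partial\Omega}(v-v_0)\,\partial_r\varphi^+\,ds
=-2\pi qR^q\,\hat v(q).
\]
On $\partial C_\epsilon$ we have $\varphi^\pm=\pm e^{-iq\theta}+O(\epsilon)$
and $\partial_\nu\varphi^\pm=-(q/R)\,e^{-iq\theta}+O(\epsilon)$. By Lemma
\ref{lem:energy}, these two remainders contribute $O(\epsilon^2)$ to the
left-hand side. Hence
\[
\frac1{2\pi}\int_{\partial C_\epsilon}
\Big(\frac qR\,[v]+\partial_\nu v^++\partial_\nu v^-\Big)e^{-iq\theta}\,ds
=qR^q\,\hat v(q)+O(\epsilon^2).
\]
The $q$th Fourier coefficients of $he^{iz\theta}$ and of its derivative
are $\hat h(p)$ and $iq\,\hat h(p)$. Substituting \eqref{eq:vjump} and
\eqref{eq:vflux}, we obtain
\[
\Big(\frac qR+\frac2\beta\Big)\hat\chi(q)
-\frac{\epsilon q}{R}\big(\psi+z(U^++U^-)\big)\,\hat h(p)
=qR^q\,\hat v(q)+O(\epsilon^2).
\]
This is \eqref{eq:chihat}, because
$z(U^++U^-)=\psi\,(z+2R\beta^{-1}\sgn z)$.
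\end{proof}

The voltage $\hat v(q)$ is measured, so its contribution can be removed.
As in \cite{AGG}, the data are, for $m+n=q$,
\begin{equation}\label{eq:data}
Y_{m,n}=\mathcal I_\epsilon^{m,n}-\mathcal I_0^{m,n}
-2\pi\tilde\gamma\delta\,\frac{\beta qR^{q+1}}{2R+\beta q}\,
P_{m,n}(R)\,\hat v(q).
\end{equation}
We define $a=a(R,z)$ and $b=b(R,p,z)$ by
\begin{equation}\label{eq:ab}
a=\frac{4\pi\tilde\gamma\delta\beta\,R^{|z|}}
{2R+\beta|z|\,(1-R^{2|z|})},\qquad
a+Rb=a\,\frac{q\,\big(\beta(z+1)+2R\sgn z\big)}{2R+\beta q}.
\end{equation}
Note that $a=2\pi\tilde\gamma\delta\psi$.

\begin{thm}\label{thm:lin}
For $m+n=q$ we have
$Y_{m,n}=\epsilon F_{m,n}\,\hat h(p)+\epsilon^2V_{m,n}$, where
\begin{equation}\label{eq:F}
F_{m,n}=(a+Rb)\,P_{m,n}(R)+aR\,P_{m,n}'(R),
\end{equation}
and the sequence $(V_{m,q-m})_{m\in\mathbb Z}$ stays bounded in
$\ell^2(\mathbb Z)$ as $\epsilon\to0$.
\end{thm}

\begin{proof}
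Write $P=P_{m,n}$. By \eqref{eq:recip}, \eqref{eq:chi} and Lemma
\ref{lem:energy},
\begin{align*}
\mathcal I_\epsilon^{m,n}-\mathcal I_0^{m,n}
&=\tilde\gamma\delta\int_0^{2\pi}\Big(P(\rho)\,\chi
+\big(P(\rho)-P(R)\big)R\psi e^{iz\theta}\Big)e^{-iq\theta}\,d\theta\\
&=2\pi\tilde\gamma\delta\Big(P(R)\,\hat\chi(q)
+\epsilon R\psi P'(R)\,\hat h(p)
+O\big(\epsilon^2\|P\|_{\mathcal C^2[0,1]}\big)\Big).
\end{align*}
Inserting \eqref{eq:chihat} gives \eqref{eq:F}, with
$|V_{m,n}|\le K|\tilde\gamma\delta|\,\|P_{m,n}\|_{\mathcal C^2[0,1]}$. These
norms are summable along $m+n=q$, by \eqref{eq:product} and
$\sum_m\binom{q+2s}{m+s}=2^{q+2s}$.
\end{proof}

\subsection{Reconstruction of $h$}

The noise model of \cite{AGG} adds independent standard complex Gaussian
variables $W_{m,n}$ with an amplitude $\sigma\gg\epsilon^2$, and drops the
linearization error:
\[
Y^{\mathrm{meas}}_{m,n}=\epsilon F_{m,n}\,\hat h(m+n-z)+\sigma W_{m,n},
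\qquad \SNR=(\epsilon/\sigma)^2 .
\]
The coefficients of $h$ are treated as separate complex unknowns. Since
$\hat h(p)$ occurs only on the line $m+n=q$, the least squares problem
splits into scalar ones. Set
\[
S_p(R)=\sum_{m\in\mathbb Z}|F_{m,q-m}|^2 .
\]
When $S_p(R)>0$, the least squares estimate is
\[
\hat h_{\mathrm{est}}(p)=\frac1{\epsilon S_p(R)}\sum_m
\overline{F_{m,q-m}}\;Y^{\mathrm{meas}}_{m,q-m}
=\hat h(p)+\frac{\sigma}{\epsilon S_p(R)}\sum_m
\overline{F_{m,q-m}}\;W_{m,q-m}.
\]
The independence of the $W_{m,n}$ gives the next result.

\begin{prop}\label{prop:ls}
The estimate $\hat h_{\mathrm{est}}(p)$ is unbiased, and its variance is
$1/(\SNR\cdot S_p(R))$.
\end{prop}

By Theorem \ref{thm:lin} and the Cauchy--Schwarz inequality, keeping the
linearization error would only add a bias $O(\epsilon)$, for fixed $R$ and
$k$.

A mode of order one is called \emph{resolved} when this variance is less
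than one, that is, when $S_p(R)>\SNR^{-1}$. The \emph{minimal resolving
radius} is
\[
R^\star(\SNR,p)=\inf\big\{R\in(0,1):\ S_p(R)>\SNR^{-1}\big\}.
\]

\subsection{Minimal resolving radius when $|k|R\ll1$}

In this subsection, constants depend only on $p$, $z$ and $\beta$. By
\eqref{eq:product} and \eqref{eq:F},
\[
F_{m,q-m}=\sum_{s\ge0}\big(a(q+2s+1)+Rb\big)\,
\frac{(-1)^s\,(ikR/2)^{q+2s}}{s!\,(q+s)!}\binom{q+2s}{m+s}.
\]
The index $m$ appears only in the binomial coefficient. Vandermonde's
identity gives $\sum_j\binom Nj^2=\binom{2N}{N}\le4^N$. So the $s$th term,
as a sequence in $m$, has $\ell^2$ norm
\begin{equation}\label{eq:Ts}
\begin{aligned}
T_s(R)&=\big|a(q+2s+1)+Rb\big|\,\frac{(|k|R/2)^{q+2s}}{s!\,(q+s)!}
\binom{2q+4s}{q+2s}^{1/2}\\
&\le\big|a(q+2s+1)+Rb\big|\,\frac{(|k|R)^{q+2s}}{s!}.
\end{aligned}
\end{equation}
Moreover, \eqref{eq:ab} gives $a(q+1)+Rb=a\,\lambda(R)$, where
\begin{equation}\label{eq:lambda}
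\lambda(t)=q\,\frac{2t\,(1+\sgn z)+\beta\,(q+z+1)}{2t+\beta q}.
\end{equation}

If $q(q+z+1)\ne0$, then $\lambda$ is continuous and has no zero on
$[0,1]$. We then take $s_0=0$ and $\mathcal F_p=T_0^2$, that is,
\begin{equation}\label{eq:Fp}
\mathcal F_p(t)=\Big(\frac{|k|t}{2}\Big)^{2(p+z)}\,
\frac{(2(p+z))!}{(p+z)!^4}\,
\big|a(t,z)\,(p+z+1)+t\,b(t,p,z)\big|^2 .
\end{equation}
If $q(q+z+1)=0$, then $\lambda$ and $T_0$ vanish identically, since
$q+z+1=0$ forces $z<0$. We then take $s_0=1$ and $\mathcal F_p=T_1^2$, that
is,
\begin{equation}\label{eq:Fp2}
\mathcal F_p(t)=4\,\Big(\frac{|k|t}{2}\Big)^{2q+4}\,
\frac{(2q+4)!}{(q+1)!^2\,(q+2)!^2}\,|a(t,z)|^2 .
\end{equation}

\begin{lem}\label{lem:S}
Let $\alpha=\beta/(2+\beta)$.
\begin{enumerate}
\item[(a)] There is a constant $K_1>0$ such that
$\big|\sqrt{S_p(R)/\mathcal F_p(R)}-1\big|\le K_1|kR|^2$ for all
$R\in(0,1)$ with $|k|R\le1$.
\item[(b)] The function $t^{-\alpha}\sqrt{\mathcal F_p(t)}$ is positive
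and nondecreasing on $(0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The triangle inequality in $\ell^2$ and \eqref{eq:Ts} give
\[
\big|\sqrt{S_p}-T_{s_0}\big|\le\sum_{s>s_0}T_s
\le|a|\sum_{s>s_0}\frac{|\lambda|+2s}{s!}\,|kR|^{q+2s}
\le K\,|a|\,|kR|^{q+2s_0+2}.
\]
Since $|\lambda+2s_0|$ is bounded away from zero, we also have
$T_{s_0}\ge K^{-1}|a|\,|kR|^{q+2s_0}$.

(b) The function $|a(t,z)|$ is increasing, being a positive multiple of
\[
\frac{t^{|z|-1}}{2+\beta|z|\,(t^{-1}-t^{2|z|-1})} .
\]
This settles the case \eqref{eq:Fp2}. In the case \eqref{eq:Fp} we have
$q\ge1$, and $\sqrt{\mathcal F_p(t)}$ is a positive multiple of
\[
|a(t,z)|\cdot t^{q-1}\cdot\big|2t\,(1+\sgn z)+\beta(q+z+1)\big|
\cdot\frac{t}{2t+\beta q}.
\]
The first three factors are positive and nondecreasing. The logarithmic
derivative of the last one is $\beta q/(t(2t+\beta q))\ge\alpha/t$.
\end{proof}

In particular, $\mathcal F_p$ is continuous and strictly increasing on
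$(0,1)$ and tends to $0$ at $0$, so its inverse is well defined on its
range. We can now prove the main result.

\begin{thm}\label{thm:main}
Let $z\ne0$ and $p+z\ge0$, and let $\mathcal F_p$ be given by
\eqref{eq:Fp}, or by \eqref{eq:Fp2} if $(p+z)(p+2z+1)=0$. There are
constants $\xi_0,K_2>0$, depending only on $p$, $z$ and $\beta$, with the
following property. Suppose that
$R_0=\mathcal F_p^{-1}(\SNR^{-1})\in(0,1)$ satisfies $|k|R_0\le\xi_0$, and
let $\kappa=K_2|kR_0|^2$. Then $\kappa\le1/2$, and the $p$th mode is
\begin{enumerate}
\item[(i)] not resolved for any $R\le(1-\kappa)R_0$;
\item[(ii)] resolved for every $R\in[(1+\kappa)R_0,1)$ with
$|k|R\le2\xi_0$.
\end{enumerate}
Consequently, provided that a cell of radius $(1+\kappa)R_0$ fits in
$\Omega$,
\[
R^\star(\SNR,p)=\mathcal F_p^{-1}(\SNR^{-1})\,
\big(1+O(|kR_0|^2)\big).
\]
\end{thm}

\begin{proof}
Take $K_2=2K_1/\alpha$, and $\xi_0\le1/2$ so small that
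$K_2\xi_0^2\le1/2$. Write $\xi=|k|R_0$ and $R=yR_0$. Recall that
$\SNR\cdot\mathcal F_p(R_0)=1$.

If $y\le1-\kappa$, then Lemma \ref{lem:S} and
$(1-\kappa)^\alpha\le1-\alpha\kappa$ give
\[
\sqrt{\SNR\cdot S_p(R)}\le y^\alpha\,(1+K_1\xi^2)
\le(1-2K_1\xi^2)(1+K_1\xi^2)<1 .
\]
This proves (i).

Now let $y\ge1+\kappa$ and $y\xi\le2\xi_0$. We decrease $\xi_0$ so that
$4(\alpha+2)K_1\xi_0^2<\alpha$. Lemma \ref{lem:S} gives
\[
\sqrt{\SNR\cdot S_p(R)}\ge y^\alpha\,(1-K_1\xi^2y^2),
\]
and the right-hand side increases with $y$ in this range. At $y=1+\kappa$
it equals $1+K_1\xi^2+O(\xi^4)$, which exceeds $1$ if $\xi_0$ is small
enough. This proves (ii).

Finally, (i) and (ii) give $(1-\kappa)R_0\le R^\star\le(1+\kappa)R_0$.
\end{proof}

\section{Conclusion}

We have derived the minimal resolving radius from the governing equations
by two uses of Green's formula on the membrane and one power series. The
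argument needs only a $\mathcal C^1$ deformation, covers every mode, and
bounds the error of the asymptotic formula. It relies on the explicit
solution for a disk, and we have not considered the arbitrary reference
shapes or the regime $|k|R\gg1$ that are also discussed in \cite{AGG}.

\appendix
\section{Comparison with the printed coefficients}\label{app}

The coefficients printed in \cite{AGG} are
\begin{align*}
a^\circ&=\frac{4\pi\tilde\gamma\delta\beta}{|z|}\,
\frac{R^{|z|}}{2+\beta|z|/R-\beta|z|R^{2|z|-2}},\\
b^\circ&=a^\circ\,\frac{2R+\beta q}{2R+\beta|z|}
\Big(pz+|z|(|z|-1)+\frac\beta R\,\frac{z^2}{2R+\beta|z|}\Big).
\end{align*}
In the same layout, \eqref{eq:ab} reads
\begin{align*}
a&=4\pi\tilde\gamma\delta\beta\,
\frac{R^{|z|-1}}{2+\beta|z|/R-\beta|z|R^{2|z|-1}},\\
b&=\frac{a}{R|z|}\,\frac{2R+\beta|z|}{2R+\beta q}
\Big(pz+|z|(|z|-1)+\frac{\beta z^2}{2R+\beta|z|}\Big).
\end{align*}
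The two pairs differ by factors of $R$ and $|z|$ and by the inversion of
one quotient. Also, since $\tilde\gamma$ is complex, the square in the
printed $\mathcal F_p$ has to be read as a squared modulus.

\paragraph{An exact test.}
Take $h\equiv1$, $z=1$ and $p=0$. The deformed cell is then a disk, so no
perturbation argument is involved. By \eqref{eq:u} and \eqref{eq:recip}, a
disk of radius $R$ gives the boundary voltage $(1+R\psi)e^{i\theta}$ and
\[
\mathcal I_0^{1,0}=2\pi\tilde\gamma\delta\,R\psi\,J_1(ikR)\,J_0(ikR).
\]
Here $\psi=2R+O(R^2)$ is analytic at $R=0$. Differentiating in $R$, we see
that the voltage term of \eqref{eq:data} contributes $O(R^4)$ and that, for
fixed $k$,
\[
\lim_{\epsilon\to0}\frac{Y_{1,0}}{\epsilon}
=6\pi ik\,\tilde\gamma\delta\,R^2+O(R^3).
\]
This agrees with \eqref{eq:F} and \eqref{eq:ab}. The pair
$(a^\circ,b^\circ)$ gives $6\pi ik\,\tilde\gamma\delta\,R^3+O(R^4)$
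instead. For this mode $R^\star$ therefore decays like $\SNR^{-1/4}$,
whereas the printed coefficients give $\SNR^{-1/6}$.

\paragraph{The case $p+z=0$.}
No net current crosses the membrane, so
$\int_{\partial C_\epsilon}[u_\epsilon]\,ds=0$ for every shape. This is why
$a+Rb=0$ when $q=0$, an identity that the printed pair does not satisfy.
The numerical illustrations in \cite{AGG} use $z=-p$ for $p\ge1$. For that
choice the relevant function is \eqref{eq:Fp2}, namely
$\mathcal F_p(t)=\frac32\,|a(t,z)|^2\,|kt|^4$.

\paragraph{The printed formula.}
Suppose that one postulates the linear model \eqref{eq:F} with
$(a^\circ,b^\circ)$ in place of $(a,b)$. Formula \eqref{eq:Ts} holds for
arbitrary coefficients, and $T_0^2$ is then exactly the function
$\mathcal F_p$ of \cite[Theorem 4.14]{AGG}. The ratio
$\lambda=q+1+tb^\circ/a^\circ$ tends to $2q+1\neq0$ as $t\to0$, and
$T_0(t)$ is $t^{q+|z|+1}$ times the modulus of a rational function that is
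finite and nonzero at $0$. Both parts of Lemma \ref{lem:S} therefore hold,
with $s_0=0$, on an interval $(0,t_0)$ that depends only on $p$, $z$ and
$\beta$. For radii in this interval, the proof of Theorem \ref{thm:main}
gives the printed formula for that linear model.

\end{document}
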